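# A Gleason theorem for integer matrices and the sharp Kochen–Specker threshold for symmetric integer matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben-Zvi, Ma and Reyes proved that the idempotents of $M_n(\mathbb Z)$, $n\ge3$, have no Kochen–Specker coloring. We prove that every orthogonally additive function on these idempotents, with values in any abelian group, is linear. We also classify such functions over all fields, local rings and Euclidean domains, where a term involving Kähler differentials appears. We then show that the symmetric integer matrices have no algebraic hidden state exactly when $n\ge5$, settling the two dimensions left open by Cortez, Morales and Reyes. Finally, we color the $3\times3$ projections over $\mathbb Z[1/6]$, answering a question raised in both papers.

## 1. Introduction

Rings are unital. Write $\operatorname{Idpt}(A)$ for the idempotents of a ring $A$. For commutative $K$, write $\operatorname{Sym}_n(K)$ for the symmetric $n\times n$ matrices and $\operatorname{Proj}_n(K)$ for the symmetric idempotents, or *projections*.

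A *measure* on $\operatorname{Idpt}(A)$ or $\operatorname{Proj}_n(K)$ is a function $\mu$ to an abelian group such that $\mu(e+f)=\mu(e)+\mu(f)$ whenever $ef=fe=0$. A (Kochen–Specker) *coloring* is an integer-valued measure with values in $\{0,1\}$ and $\mu(1)=1$. Value $1$ is called *white* and value $0$ *black*.

Let $A$ be a ring or $\operatorname{Sym}_n(K)$. A *prime partial ideal* is a subset of $A$ that meets every commutative subring contained in $A$ in a prime ideal. A *hidden state* is a map from $A$ to a nonzero commutative ring that is a homomorphism on every such subring. A hidden state gives a prime partial ideal, by pulling back a prime. A prime partial ideal gives a coloring, in which the idempotents it contains are black.

### Previous results

Ben-Zvi, Ma and Reyes [BMR] proved that $\operatorname{Idpt}(M_n(\mathbb Z))$ has no coloring for $n\ge3$. They deduced that any functor $\mathsf{Ring}^{op}\to\mathsf{Set}$ extending $\operatorname{Spec}$ is empty on $M_n(R)$ for every ring $R$, generalizing Reyes's theorem for $R=\mathbb C$ [R]. With an appendix by Chirvasitu, they also showed that $\operatorname{Sym}_3(\mathbb F_2)$ and $\operatorname{Sym}_3(\mathbb F_3)$ have hidden states.

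The strongest later result we know is due to Cortez, Morales and Reyes [CMR, Theorem 1]:

- $\operatorname{Sym}_3(\mathbb Z[1/N])$ has no hidden state if and only if $6\mid N$.
- For $n=4,5$, $\operatorname{Sym}_n(\mathbb Z[1/N])$ has no hidden state if $N$ is even.
- For $n\ge6$, $\operatorname{Sym}_n(\mathbb Z)$ has no hidden state. This part is computer-assisted.

They left $n=4,5$ open for odd $N$, and suggested that $\mathbb Z[1/2]$ is the minimal ring in both dimensions.

Over Hilbert space, the Kochen–Specker theorem follows from Gleason's stronger theorem that nonnegative measures are linear [G]. Analogues for idempotent matrices over particular fields ($\mathbb Q$ and certain finite fields) were studied by Mushtari [M1, M2]. Results over fields do not apply to $\mathbb Z$, since a measure on integer idempotents need not a priori extend to $\mathbb Q$ or descend modulo a prime.

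### New results

Fix $n\ge 3$ and a nonzero commutative ring $R$ satisfying

> **(H)** Every direct summand of $R^n$ is free, and $SL_n(R)$ is generated by elementary matrices.

Fields, local rings and Euclidean domains satisfy (H). Define the abelian group
$$\overline\Omega_R=\Omega^1_{R/\mathbb Z}\big/\{u^{-1}du:u\in R^\times\}.$$
An idempotent of rank $k$ factors as $e=XY$ with $YX=I_k$. Put
$$\kappa(e)=\operatorname{tr}(Y\,dX)\in\overline\Omega_R .$$
Replacing $(X,Y)$ by $(Xh,h^{-1}Y)$ adds $(\det h)^{-1}d(\det h)$, so $\kappa$ is well defined. Concatenating factorizations of orthogonal idempotents shows that $\kappa$ is a measure.

**Theorem A.** *Let $n\ge3$, let $R$ satisfy (H), and let $G$ be an abelian group. The $G$-valued measures on $\operatorname{Idpt}(M_n(R))$ are exactly the functions*
$$\mu(e)=\lambda(e)+\operatorname{rank}(e)\,g+\theta(\kappa(e)),$$
*where $g\in G$, and $\lambda:M_n(R)\to G$ and $\theta:\overline\Omega_R\to G$ are additive. The map $\theta$ is determined by $\mu$.*

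Thus the last term cannot be omitted when $\overline\Omega_R\neq0$, for example when $R=\mathbb Q[t]$.

Let $\operatorname{Spec}^{(m)}(C)=(\operatorname{Spec}C)^m/S_m$ be the set of $m$-element multisets of primes of $C$.

**Corollary B.** *Let $n\ge3$ and $m\ge1$.*

1. *Every measure $\operatorname{Idpt}(M_n(\mathbb Z))\to G$ extends uniquely to an additive map $M_n(\mathbb Z)\to G$.*
2. *Every nonnegative real measure on $\operatorname{Idpt}(M_n(\mathbb Z))$ is a multiple of the rank.*
3. *If $n\nmid m$, every functor $F:\mathsf{Ring}^{op}\to\mathsf{Set}$ extending $\operatorname{Spec}^{(m)}$ has $F(M_n(R))=\varnothing$ for all rings $R$. If $n\mid m$, some such functor is nonempty on $M_n(R)$ for all nonzero commutative $R$.*

The main theorems of [BMR] are the $\{0,1\}$-valued case of (2) and the case $m=1$ of (3).

**Theorem C.** *For $n\ge5$ and every commutative ring $K$, $\operatorname{Sym}_n(K)$ has no prime partial ideal, and hence no hidden state. For $n\ge3$ and a subring $K\subseteq\mathbb Q$, the following are equivalent:*

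1. *$\operatorname{Sym}_n(K)$ has a hidden state;*
2. *$\operatorname{Sym}_n(K)$ has a prime partial ideal;*
3. *either $n=3$ and $1/6\notin K$, or $n=4$ and $1/2\notin K$.*

So the suggestion of [CMR] is true for $n=4$ and false for $n=5$.

**Theorem D.** *$\operatorname{Proj}_3(\mathbb Z[1/6])$ has a coloring.*

This answers Question (B) in [BMR, §3], recorded as still open in [CMR, §2.1].

## 2. Proof of Theorem A

Let $\mu$ be a measure on $\operatorname{Idpt}(M_n(R))$. We write $v,w$ for columns and $\varphi,\psi$ for rows. If $\varphi v=1$, we call $v$ and $\varphi$ *unimodular*. In that case $v\varphi$ is an idempotent, and by (H) $v$ belongs to a basis. The basis dual to $(v_i)$ is denoted $(\varphi_i)$.

**Lemma 1.**

*(a) If $v$ is unimodular and $\psi v=0$, then*
$$L(v,\psi):=\mu(v(\varphi+\psi))-\mu(v\varphi)$$
*is independent of the row $\varphi$ with $\varphi v=1$, and is additive in $\psi$.*

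*(b) If $\varphi$ is unimodular and $\varphi w=0$, then*
$$L'(w,\varphi):=\mu((v+w)\varphi)-\mu(v\varphi)$$
*is independent of the column $v$ with $\varphi v=1$, and is additive in $w$.*

*(c) If $v,\varphi$ are unimodular and $\varphi v=0$, then $L(v,r\varphi)=L'(rv,\varphi)$ for all $r\in R$.*

*Proof.* (a) Take a basis with $v_1=v$. For $a,b,c\in R$, the idempotents
$$v_1(\varphi_1+a\varphi_2+c\varphi_3),\qquad (v_2-av_1)(\varphi_2+b\varphi_3),\qquad (v_3-bv_2-(c-ab)v_1)\varphi_3$$
are pairwise orthogonal, with sum $\sum_{i\le3}v_i\varphi_i$. Their measures therefore satisfy an equation
$$f_1(a,c)+f_2(a,b)+f_3(b,c-ab)=\text{constant}.$$
Fix $t\in R$ and put $D(a,c)=f_1(a,c+t)-f_1(a,c)$. Then
$$D(a,c)=f_3(b,c-ab)-f_3(b,c-ab+t)=D(0,c-ab).$$
Taking $b=0$ shows that $D$ does not depend on $a$. Taking $a=1$, $b=c$ then shows that $D$ is constant.

This argument applies with $\varphi_1$ replaced by any $\varphi$ with $\varphi v=1$, and with $2,3$ replaced by any distinct $j,k\ge2$. Hence $\mu(v(\varphi+t\varphi_k))-\mu(v\varphi)$ is unchanged when a multiple of any of $\varphi_2,\dots,\varphi_n$ is added to $\varphi$. It is therefore independent of $\varphi$. Telescoping gives independence for every $\psi=\sum_{k\ge2}t_k\varphi_k$, and independence implies additivity.

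(b) Apply (a) to the measure $e\mapsto\mu(e^T)$.

(c) Choose $w,\psi$ with $\varphi w=\psi v=1$. Replacing $\psi$ by $\psi-(\psi w)\varphi$, we may assume $\psi w=0$. Both sides of
$$v\psi+w\varphi=v(\psi+r\varphi)+(w-rv)\varphi$$
are sums of two orthogonal idempotents. Thus $L(v,r\varphi)+L'(-rv,\varphi)=0$. ∎

Call a basis *flat* if $L(v_i,\cdot)=0$ for every $i$. By Lemma 1(c), we then also have $L'(\cdot,\varphi_i)=0$. For any basis and $i\ne j$, put
$$T_{ij}(r,a)=L\big(v_j+av_i,\ r(\varphi_i-a\varphi_j)\big).$$

**Lemma 2.** *For a flat basis, each $T_{ij}$ is biadditive, and for distinct $i,j,k$,*
$$T_{ij}(r,bc)=T_{ik}(rb,c)+T_{kj}(rc,b).\tag{1}$$
*Moreover, for $w$ in the span of the $v_k$ with $k\ne i,j$,*
$$L\big(v_j+av_i+w,\ r(\varphi_i-a\varphi_j)\big)=T_{ij}(r,a).\tag{2}$$

*Proof.* Write $w=\sum b_kv_k$. By Lemma 1, the two sides of (2) differ by
$$L'(rw,\varphi_i-a\varphi_j)=\sum_k L\big(v_k,rb_k(\varphi_i-a\varphi_j)\big)=0.$$
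Similarly,
$$L'\big(r(v_j+av_i),\ \varphi_i-a\varphi_j-c\varphi_k\big)=T_{ij}(r,a),\tag{3}$$
because the difference is $-L(v_j+av_i,rc\varphi_k)=-L'(rc(v_j+av_i),\varphi_k)=0$.

Now put
$$v=(v_j+av_i)+b(v_k+cv_i),$$
$$\varphi=\varphi_i-a\varphi_j-c\varphi_k=\big(\varphi_i-(a+bc)\varphi_j\big)-c(\varphi_k-b\varphi_j).$$
These are unimodular and $\varphi v=0$. Expanding $L(v,r\varphi)=L'(rv,\varphi)$, using (2) on the left and (3) on the right, gives
$$T_{ij}(r,a+bc)-T_{kj}(rc,b)=T_{ij}(r,a)+T_{ik}(rb,c).$$
Flatness gives $T_{ij}(r,0)=0$, so $a=0$ yields (1). Substituting (1) back gives additivity in the second variable. Additivity in the first follows from Lemma 1. ∎

*Proof of Theorem A.* The functions in the statement are measures. We subtract such functions from $\mu$ until it vanishes. In Steps 1 and 2, $(v_i)$ is the standard basis.

**Step 1: the linear part.** The measure given by an additive map $\lambda$ has $L(v,\psi)=\lambda(v\psi)$. After subtracting $x\mapsto\sum_{i\ne j}L(v_i,x_{ij}\varphi_j)$, we may therefore assume that the standard basis is flat.

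Put $t_{ij}(r)=T_{ij}(r,1)$. By (1), $t_{ij}=t_{ik}+t_{kj}$. Interchanging $j$ and $k$ gives $t_{jk}=-t_{kj}$. Hence $t_{ij}=\tau_i-\tau_j$, where $\tau_1=0$ and $\tau_i=t_{i1}$ for $i>1$.

For the additive map $x\mapsto\sum_i\tau_i(x_{ii})$, the standard basis is flat and $T_{ij}(r,a)=\tau_i(ra)-\tau_j(ra)$. Subtracting this map, we may assume $T_{ij}(r,1)=0$ for all $i\ne j$ and all $r$.

**Step 2: the differential part.** Taking $b=1$ or $c=1$ in (1) now gives $T_{ij}=T_{ik}=T_{kj}$. So all the $T_{ij}$ equal one biadditive map $T$, which satisfies
$$T(r,bc)=T(rb,c)+T(rc,b).$$
These are the defining relations of $\Omega^1_{R/\mathbb Z}$ as a quotient of $R\otimes_{\mathbb Z}R$. Thus $T(r,a)=\theta(r\,da)$ for an additive map $\theta:\Omega^1_{R/\mathbb Z}\to G$.

Let $u$ be a unit and $v=v_j+uv_i$. By flatness, $\mu(vu^{-1}\varphi_i)=\mu(E_{ii})$ and $\mu(v\varphi_j)=\mu(E_{jj})$. Hence
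$$\mu(E_{ii})-\mu(E_{jj})=L(v,u^{-1}\varphi_i-\varphi_j)=\theta(u^{-1}du).$$
Taking $u=1$ shows that the $\mu(E_{ii})$ have a common value $g$. It follows that $\theta$ factors through $\overline\Omega_R$.

For the measure $\kappa$ we have $L(v,\psi)=\psi\,dv$. So for $\kappa$ the standard basis is flat, $T_{ij}(r,a)=r\,da$, and $\kappa(E_{ii})=0$.

Call a basis *null* if it is flat and all $\mu(v_i\varphi_i)$ and all $T_{ij}$ vanish. After subtracting $\operatorname{rank}(\cdot)\,g+\theta\circ\kappa$ from $\mu$, the standard basis is null.

**Step 3: propagation.** Let $(v_i)$ be any null basis. We claim:

> $(*)$ If some coordinate of $v$ in this basis equals $1$, then $\mu(v\varphi)=0$ whenever $\varphi v=1$.

Write $v=v_j+\sum_{i\ne j}a_iv_i$. Flatness gives $\mu(v\varphi_j)=\mu(v_j\varphi_j)=0$. The rows annihilating $v$ are spanned by the $\varphi_i-a_i\varphi_j$, so (2) gives $L(v,\cdot)=0$. This proves $(*)$.

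Let $(\tilde v_i)$ be obtained by an elementary operation, say $\tilde v_2=v_2+sv_1$ with the other vectors unchanged. By $(*)$, the new basis is flat and $\mu(\tilde v_i\tilde\varphi_i)=0$. For $(i,j)\ne(2,1)$, the $v_j$-coordinate of $\tilde v_j+a\tilde v_i$ is $1$, so $\tilde T_{ij}=0$ by $(*)$. Finally, (1) gives
$$\tilde T_{21}(r,b)=\tilde T_{23}(rb,1)+\tilde T_{31}(r,b)=0.$$
Thus the new basis is null.

By (H), every basis of determinant $1$ is null, and every idempotent has the form $\sum_{i\in I}v_i\varphi_i$ for some such basis. Hence $\mu=0$.

**Uniqueness of $\theta$.** Suppose $\lambda+\operatorname{rank}(\cdot)\,g+\theta\circ\kappa$ vanishes on idempotents. Computing $L(v_i,r\varphi_j)$ in the standard basis gives $\lambda(rE_{ij})=0$ for $i\ne j$. Computing $T_{12}$ then gives
$$\lambda\big(ra(E_{11}-E_{22})\big)+\theta(r\,da)=0.$$
Taking $a=1$ shows that the first term always vanishes. So $\theta=0$. ∎

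*Proof of Corollary B.* (1) We have $\Omega^1_{\mathbb Z/\mathbb Z}=0$ and $\operatorname{rank}(e)=\operatorname{tr}(e)$, which gives existence. The idempotents $E_{ii}$ and $E_{ii}+E_{ij}$ generate $M_n(\mathbb Z)$ additively, which gives uniqueness.

(2) Let $\lambda$ be the additive extension. If $\varphi v=1$ and $\psi v=0$, then $\lambda(v\varphi)+t\lambda(v\psi)\ge0$ for all $t\in\mathbb Z$. Hence $\lambda(v\psi)=0$. Taking $v\psi=E_{ij}$ and then $v\psi=(v_i+v_j)(\varphi_i-\varphi_j)$ shows that $\lambda$ is a multiple of the trace.

(3) A point of $F(M_n(R))$ pulls back to an $m$-element multiset of primes in each commutative subring of $M_n(\mathbb Z)$, compatibly with inclusions. Let $\mu(e)$ count the primes in this multiset that do not contain $e$, in any commutative subring containing $e$. This is a nonnegative integer-valued measure with $\mu(1)=m$. By (2), $m=n\mu(E_{11})$.

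For the converse, let $F(A)=\varprojlim_C\operatorname{Spec}^{(m)}(C)$, where $C$ runs over the commutative subrings of $A$. This is a functor extending $\operatorname{Spec}^{(m)}$. Map $R$ to an algebraically closed field $k$. Each commutative subring $C\subseteq M_n(k)$ can be triangularized, and the diagonal entries give a well-defined multiset of $n$ homomorphisms $C\to k$. Their kernels, each repeated $m/n$ times, form a compatible family. This point of $F(M_n(k))$ pulls back to $F(M_n(R))$. ∎

## 3. Symmetric matrices in dimension five

It is shown in [CMR] that the vectors of odd squared length in $\mathbb Z^5$ can be colored, so no uncolorable vector set can prove the next proposition. We use projections of rank two as well.

**Proposition 3.** *$\operatorname{Proj}_5(\mathbb Z[1/165])$ has no coloring.*

*Proof.* Suppose there is a coloring. If $v\cdot v$ divides $165$, give $v$ the color of $P_v=vv^T/(v\cdot v)$. Two orthogonal projections cannot both be white, and a projection above a white one is white. We may conjugate the coloring by signed permutation matrices, so assume that the standard basis vector $e_1$ is white.

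Call the twelve vectors $\pm e_i\pm e_j$ with $2\le i<j\le4$ *roots*. Call a root $r$ *marked* if $e_1+r$ is white. Each choice of signs $s_2,s_3,s_4$ gives a triple of roots
$$s_2e_2-s_3e_3,\qquad s_3e_3-s_4e_4,\qquad s_4e_4-s_2e_2.$$
The three corresponding vectors $e_1+r$ are pairwise orthogonal and sum to $3e_1$. The sum of their projections lies above $P_{e_1}$, so exactly one root of the triple is marked. There are eight triples and each root lies in two. Hence exactly four roots are marked.

There are three possible supports, so two marked roots have the same support. After a signed permutation of coordinates $2,3,4$, these two are either $e_2\pm e_3$ or $\pm(e_2+e_3)$. In the second case, the relations
$$e_1+e_4-e_2\perp e_1+e_2+e_3,\qquad e_1+e_3-e_4\perp e_1-e_2-e_3$$
show that $e_4-e_2$ and $e_3-e_4$ are unmarked, so $e_2-e_3$ is marked. In both cases
$$a=(1,1,1,0,0)\quad\text{and}\quad b=(1,1,-1,0,0)\quad\text{are white.}$$

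Put $u=(0,1,1,0,1)$, $u'=(0,0,1,1,-1)$, $w=(0,0,0,2,1)$, and
$$x=3e_1-u-u'=(3,-1,-2,-1,0),\qquad y=5e_1+5e_3+w=(5,0,5,2,1).$$
The squared lengths of $u,u',w,x,y$ are $3,3,5,15,55$. Since $x\perp a$ and $y\perp b$, both $x$ and $y$ are black.

The triples $\{e_1,u,u'\}$ and $\{e_1,e_3,w\}$ are orthogonal, and their spans contain $x$ and $y$ respectively. Therefore
$$Q=P_{e_1}+P_u+P_{u'}-P_x,\qquad Q'=P_{e_1}+P_{e_3}+P_w-P_y$$
are white projections. Over $\mathbb Q$, their ranges are
$$\operatorname{im}Q=\langle 2e_1+u+u',\ u-u'\rangle=\langle(2,1,2,1,0),\ (0,1,0,-1,2)\rangle,$$
$$\operatorname{im}Q'=\langle e_1-e_3,\ e_1-w\rangle=\langle(1,0,-1,0,0),\ (1,0,0,-2,-1)\rangle.$$
All four inner products between the two pairs vanish. So $Q$ and $Q'$ are orthogonal and both white, a contradiction. ∎

## 4. Symmetric matrices in dimension four

Colorability of $\operatorname{Proj}_4(\mathbb F_2)$ was found by computer in [CMR]. A hidden state requires more: Galois-conjugate eigenvalues must also be chosen consistently.

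**Proposition 4.** *$\operatorname{Sym}_4(\mathbb F_2)$ has a hidden state with values in $\mathbb F=\mathbb F_{4096}$.*

*Proof.* **Step 1: a coloring.** Projections correspond to nondegenerate subspaces of $V=\mathbb F_2^4$. Put $\chi=(1,1,1,1)$ and $f_i=\chi+e_i$. The vectors with $v\cdot v=1$ are the $e_i$ and the $f_i$. Each family is an orthonormal basis, and $e_i\perp f_j$ exactly when $i=j$.

A minimal nonzero nondegenerate subspace is either one of these eight lines or an alternating plane inside $\chi^\perp$. The orthogonal complement of such a plane contains $\chi$ and is not alternating. So the nondegenerate alternating planes are the four planes $H_i=\langle e_i,f_i\rangle^\perp$. The orthogonal decompositions of $V$ into minimal pieces are therefore
$$\{e_1,e_2,e_3,e_4\},\qquad\{f_1,f_2,f_3,f_4\},\qquad\{e_i,f_i,H_i\}\quad(1\le i\le4).$$

Color $e_1,f_2,H_3,H_4$ white and the other pieces black. Each decomposition has exactly one white piece. Assign to a nondegenerate subspace $U$ the number of white pieces in a decomposition of $U$. Adjoining a fixed decomposition of $U^\perp$ shows that this number is well defined. This gives a coloring.

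**Step 2: compatible embeddings.** A *white field* is a subset $E\subseteq\operatorname{Sym}_4(\mathbb F_2)$ that is a field under the matrix operations and whose identity $1_E$ is white. Its degree over $\mathbb F_2$ divides the rank of $1_E$, so it embeds in $\mathbb F$.

Write $E\to E'$ if $1_{E'}\le1_E$, the projection $1_{E'}$ commutes with $E$, and $E1_{E'}\subseteq E'$. We will choose embeddings $\sigma_E:E\to\mathbb F$ such that
$$\sigma_E(x)=\sigma_{E'}(x1_{E'})\qquad\text{whenever }E\to E'\text{ and }x\in E.\tag{4}$$
This is automatic if $E=E'$ or $|E|=2$. By divisibility of the ranks, only two cases remain:

- (i) $E\subset E'$, with $|E|=4$ and $|E'|=16$;
- (ii) $|E|=|E'|=4$, $1_E=I$, and $1_{E'}$ has rank two.

A field of order $16$ has a unique subfield of order $4$. So (i) can be satisfied at the end by extending embeddings, and it suffices to treat (ii).

In case (ii), $E=\mathbb F_2[\omega]$ with $\omega^2+\omega+I=0$, and $\omega$ preserves a splitting of $V$ into two orthogonal planes. It cannot preserve any $H_i$. Otherwise, for $0\ne v\in H_i$ we would have
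$$v\cdot\omega v=v\cdot\omega^4v=\omega^2v\cdot\omega^2v=0,$$
and the form would vanish on $H_i=\langle v,\omega v\rangle$. Hence the splitting comes from dividing the basis $(e_i)$ or the basis $(f_i)$ into two pairs.

Let $\omega_{ij}=e_ie_i^T+e_ie_j^T+e_je_i^T$, and define $\omega'_{ij}$ in the same way from the $f_i$. The only self-adjoint roots of $t^2+t+1$ on $\langle e_i,e_j\rangle$ are $\omega_{ij}$ and $\omega_{ji}=\omega_{ij}^2$, and similarly for $\langle f_i,f_j\rangle$. For $\{i,j,k,l\}=\{1,2,3,4\}$ we have
$$\omega_{ij}+\omega_{kl}=\omega'_{il}+\omega'_{kj}.\tag{5}$$
Indeed, the left side sends $\chi$ to $e_j+e_l$, and hence sends $f_i,f_l,f_k,f_j$ to $f_i+f_l,\ f_i,\ f_k+f_j,\ f_k$.

So $\omega$ has the form (5). Replacing $\omega$ by $\omega^2$ if necessary, we may take $i=1$. The off-diagonal entries of $\omega$ in the two bases show that it preserves exactly one splitting of each kind. Thus $E$ has exactly two relations of type (ii), one for the plane containing $e_1$ and one for the plane containing $f_2$.

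Fix a primitive cube root of unity $\zeta\in\mathbb F$. Embed the fields of order $4$ on the planes $\langle e_1,e_j\rangle$ and $\langle f_2,f_j\rangle$ by
$$\omega_{12}\mapsto\zeta^2,\quad \omega_{13},\omega_{14}\mapsto\zeta,\qquad\qquad \omega'_{21}\mapsto\zeta^2,\quad\omega'_{23},\omega'_{24}\mapsto\zeta.$$
The two components of $\omega$ then always receive the same value:

| case | component on the plane of $e_1$ | component on the plane of $f_2$ |
|---|---|---|
| $j=2$ | $\omega_{12}\mapsto\zeta^2$ | $\omega'_{k2}=(\omega'_{2k})^2\mapsto\zeta^2$ |
| $k=2$ | $\omega_{1j}\mapsto\zeta$ | $\omega'_{2j}\mapsto\zeta$ |
| $l=2$ | $\omega_{1j}\mapsto\zeta$ | $\omega'_{12}=(\omega'_{21})^2\mapsto\zeta$ |

Let $\sigma_E(\omega)$ be this common value. Embed the remaining white fields of order at most $8$ arbitrarily, and extend to those of order $16$. Then (4) holds.

**Step 3: the state.** Let $C\subseteq\operatorname{Sym}_4(\mathbb F_2)$ be a commutative subring. The homomorphism $x\mapsto x^{4096}$ has the nilradical of $C$ as its kernel. Its image is therefore a product of fields, exactly one of which, $E_C$, is white. Define a homomorphism $C\to\mathbb F$ by
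$$h_C(x)=\sigma_{E_C}(x^{4096}\,1_{E_C}).$$
If $C\subseteq D$, then $1_{E_D}$ lies below a primitive idempotent of $C$. That idempotent must be white, so $E_C\to E_D$. By (4), $h_D|_C=h_C$. Hence $x\mapsto h_{\mathbb F_2[x]}(x)$ is a hidden state. ∎

## 5. Proof of Theorem C

We use three known results. None of the following has a coloring:

- $\operatorname{Proj}_4(\mathbb Z[1/2])$, by Peres's vectors [P] (see [CMR, §2.3]);
- $\operatorname{Proj}_3(\mathbb Z[1/30])$, by Schütte's vectors (see [BMR, §3]);
- $\operatorname{Proj}_3(\mathbb Z[1/462])$, by [CMR, §2.1].

Uncolorability passes to larger matrix sizes, because a coloring restricts to any coordinate corner containing the white $E_{ii}$.

Following the strategy of [CMR], we combine different denominators. Let $\mathfrak p$ be a prime partial ideal of $\operatorname{Sym}_n(\mathbb Z)$, and let $N$ be a positive integer with $NI\notin\mathfrak p$. We claim that $\operatorname{Proj}_n(\mathbb Z[1/N])$ has a coloring.

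Color $e$ white when $N^ke\notin\mathfrak p$, where $k$ is large enough that $N^ke$ is integral. By primality this does not depend on $k$. If pairwise orthogonal projections $p_i$ sum to $I$, then the matrices $N^kp_i$ have pairwise products zero and sum $N^kI\notin\mathfrak p$. So exactly one of them lies outside $\mathfrak p$, which proves the claim.

A prime partial ideal of $\operatorname{Sym}_n(K)$ pulls back to such a $\mathfrak p$. The integers in $\mathfrak p$ form a prime ideal of $\mathbb Z$, containing no integer that is invertible in $K$. Consequently:

- If $n\ge5$, one of $2$ and $165$ lies outside $\mathfrak p$.
- If $n=4$ and $2$ is invertible in $K$, then $2\notin\mathfrak p$.
- If $n=3$ and $6$ is invertible in $K$, one of $30$ and $462$ lies outside $\mathfrak p$.

In each case the claim contradicts Proposition 3 or one of the three known results. This proves the first assertion of the theorem and the implication (2)⇒(3).

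The implication (1)⇒(2) always holds. For (3)⇒(1), note that a subring of $\mathbb Q$ not containing $1/p$ maps onto $\mathbb F_p$. Compose entrywise reduction with the hidden state of Proposition 4 if $n=4$. If $n=3$, use instead the hidden state on $\operatorname{Sym}_3(\mathbb F_2)$ or $\operatorname{Sym}_3(\mathbb F_3)$ from [BMR]. ∎

## 6. Proof of Theorem D

It suffices to color the rank-one projections so that each orthogonal triple has exactly one white member. We then give $I-P$ the color opposite to that of $P$.

A rank-one projection over $\mathbb Z[1/6]$ has the form $P_v$, with $v\in\mathbb Z^3$ primitive and $v\cdot v$ dividing a power of $6$. Primitivity forces $4\nmid v\cdot v$. Hence $2P_v-I$ is an involution in $\Gamma=SO_3(\mathbb Z[1/3])$. An orthogonal triple gives the three involutions of a Klein four-group. So it suffices to color the involutions of $\Gamma$ with exactly one white involution in each four-group.

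**The tree.** We use the Bruhat–Tits tree of $SO_3(\mathbb Q_3)\cong PGL_2(\mathbb Q_3)$ [S, Chapter II]. Under the adjoint representation, its vertices are the lattices $\Lambda=g\mathbb Z_3^3$ with $g\in SO_3(\mathbb Q_3)$. The four edges at $\Lambda$ correspond to the four isotropic lines of $\Lambda/3\Lambda$.

The lattice $\Lambda\cap\mathbb Z[1/3]^3$ is positive definite and unimodular of rank three, so it is isometric to $\mathbb Z^3$. The stabilizer of $\Lambda$ in $\Gamma$ is therefore the rotation group of a cube. The isotropic lines are the reductions of the four long diagonals $(1,\pm1,\pm1)$. Thus the stabilizer acts faithfully as $S_4$ on the four edges at $\Lambda$.

**Involutions fixing a vertex.** Given an ordering $(a,b,c,d)$ of the edges at a vertex, color
$$(ab),\qquad(ac),\qquad(ad)(bc)$$
white, and color the other six involutions of $S_4$ black. Call this a *local coloring*. Each of the four four-groups in $S_4$ contains exactly one white involution.

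The involutions fixing a given edge pointwise are the three transpositions of the other edges. In a local coloring they are never all white. Conversely, any coloring of these three with zero, one or two whites extends to a local coloring: label the given edge $a$, $b$ or $d$ respectively, and order the others suitably.

Moving outward from a base vertex, we can therefore choose local colorings at all vertices that agree across every edge. The fixed set of an involution is connected, so each involution fixing a vertex receives a well-defined color.

**The remaining involutions.** An involution fixing no vertex inverts exactly one edge. The setwise stabilizer of that edge contains the pointwise stabilizer $S_3$ with index two. Since $S_3$ has trivial center and only inner automorphisms, the setwise stabilizer is $S_3\times\langle z\rangle$.

The involutions inverting the edge are $z$ and the elements $zs$, where $s\in S_3$ is a transposition. None of them fixes a vertex. Color $z$ black, and give $zs$ the color opposite to that of $s$.

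Every finite group acting on a tree fixes a vertex or preserves an edge. So every four-group in $\Gamma$ either lies in a vertex stabilizer or has the form $\{1,s,z,zs\}$. In both cases it contains exactly one white involution. ∎

Together with Theorem C, this shows that $\operatorname{Sym}_3(\mathbb Z[1/6])$ has colorable idempotents although it has no prime partial ideal.
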